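\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\newenvironment{proof}{{\bf Proof:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{{\bf Proof of #1:  }}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\ensuremath{\mathbb Z}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Polychromatic Numbers in $\Z^2$ Cannot Be Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every sufficiently large $k$, no algorithm can distinguish the $k$-element sets $S\subseteq\Z^2$ with polychromatic number at least $k-k/\ln k$ from those with polychromatic number $O(k\ln\ln k/\ln k)$. For a class of sets that includes our examples, we give an algorithm showing that this gap is best possible up to a constant factor. We deduce that periodic colorings can be far from optimal, and that a set of $k$ integers can cover $\Z$ almost perfectly and still have polychromatic number $o(k)$.
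\end{abstract}

\section{Introduction}

Let $S$ be a finite nonempty subset of an abelian group $G$. A set $T\subseteq G$ is a \textit{blocking set} for $S$ if it meets every translate $x+S$, and a coloring of $G$ is \textit{$S$-polychromatic} if all of its color classes are blocking sets. The maximum number of colors in such a coloring is the \textit{polychromatic number} $p_G(S)$, or simply $p(S)$. We say that $S$ \textit{tiles} $G$ if $G$ can be partitioned into translates of $S$. A coloring of $\Z^d$ is \textit{periodic} if it is invariant under a subgroup of finite index.

We will need two simple facts from the paper of Axenovich, Goldwasser, Lidick\'y, Martin, Offner, Talbot, and Young~\cite{AGL}. First, a homomorphism $\phi:G\to H$ pulls $\phi(S)$-polychromatic colorings back to $S$-polychromatic colorings, so
\begin{equation}\label{hom}
p_G(S)\ge p_H(\phi(S)).
\end{equation}
Second, if $S\subseteq\Z$, then the pigeonhole principle gives a periodic $S$-polychromatic coloring with $p(S)$ colors.

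Trivially $p(S)\le|S|$. Lower bounds go back to the paper in which Erd\H{o}s and Lov\'asz~\cite{EL} introduced the Local Lemma. They were developed by Alon, K\v{r}\'{\i}\v{z}, and Ne\v{s}et\v{r}il~\cite{AKN}, and Harris and Srinivasan~\cite{HS} found the asymptotically best bound for sets of integers. A finite subset of $\Z^d$ is mapped injectively into $\Z$ by some homomorphism, so the two facts above give the following form of their result.

\begin{theorem}[\cite{HS}, \cite{AGL}]\label{lower}
Every $S\subseteq\Z^d$ with $|S|=k$ has a periodic $S$-polychromatic coloring with at least $(1+o(1))k/\ln k$ colors.
\end{theorem}

\begin{theorem}[\cite{AGL}]\label{tile}
A finite set $S\subseteq G$ has $p(S)=|S|$ if and only if it tiles $G$.
\end{theorem}

Thus $p(S)$ lies between about $k/\ln k$ and $k$, and the basic problem is to locate it in this range. For small sets this has been done. It is proved in~\cite{AGL} that $p(S)\ge k-1$ whenever $S\subseteq\Z^d$ and $k\le 4$, which leaves only the question of whether $S$ tiles. In $\Z^2$ that question is decidable for every $k$, because Bhattacharya~\cite{Bh} proved that every tile of $\Z^2$ tiles periodically. Our main result says that for large cardinalities even a very crude estimate of $p(S)$ cannot be computed.

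\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for every sufficiently large $k$. No algorithm, given a set $S\subseteq\Z^2$ with $|S|=k$, answers ``yes'' whenever
\[p(S)\ge k-\frac{k}{\ln k}\]
and ``no'' whenever
\[p(S)\le \frac{Ck\ln\ln k}{\ln k}.\]
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{large}. For each $k$, the hard instances are unions of two fixed sets, and only the distance between the two varies. The theorem also holds in $\Z^d$ for every $d\ge2$, since enlarging the ambient group does not change polychromatic numbers~\cite{AGL}.

Say that an algorithm \textit{approximates $p(S)$ within a factor $f$} if its output lies between $p(S)/f$ and $p(S)$. By Theorem~\ref{lower}, the factor $(1+o(1))\ln k$ can be achieved without looking at $S$. By Theorem~\ref{main}, the factor $\ln k/(2C\ln\ln k)$ cannot be achieved at all. Our second result shows that the term $\ln\ln k$ is really there. Call $S\subseteq\Z^2$ \textit{$r$-clustered} if it is contained in the union of $r$ translates of a rectangle $[0,n_1)\times[0,n_2)$ with $n_1n_2\le|S|^{3/2}$.

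\begin{theorem}\label{alg}
For every $r\ge1$ there are a constant $c_r>0$ and an algorithm which, given an $r$-clustered set $S\subseteq\Z^2$ with $|S|=k\ge3$, finds a periodic $S$-polychromatic coloring with at least $c_r\,p(S)\ln\ln k/\ln k$ colors.
\end{theorem}

The sets used to prove Theorem~\ref{main} are $2$-clustered. So for each fixed $r\ge2$, the best factor within which an algorithm can approximate the polychromatic numbers of $r$-clustered sets has order exactly $\ln k/\ln\ln k$. For arbitrary sets our upper and lower bounds differ by a factor $O(\ln\ln k)$. The same threshold measures how much can be lost by using only periodic colorings.

\begin{corollary}\label{aper}
For every sufficiently large $k$ there is a $2$-clustered set $S\subseteq\Z^2$ with $|S|=k$ and $p(S)\ge k-k/\ln k$ such that every periodic $S$-polychromatic coloring has at most $Ck\ln\ln k/\ln k$ colors.
\end{corollary}

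Theorem~\ref{alg} and Corollary~\ref{aper} are proved in Section~\ref{periodic}.

Polychromatic colorings are often used to bound Tur\'an densities. For $S\subseteq\Z$, Newman's \textit{codensity} $c(S)$ is the infimum of the densities of the sets $T$ with $S+T=\Z$~\cite{New}. Equivalently, it is the infimum of the densities of the blocking sets for $S$, so $1/|S|\le c(S)\le 1/p(S)$. The last inequality is how Newman's conjecture that $c(S)\le1/3$ for $|S|=4$ was proved in~\cite{AGL}. By Theorem~\ref{lower} it never loses more than a factor $(1+o(1))\ln k$. We show that it can lose nearly that much, and that Theorem~\ref{tile} has no approximate version.

\begin{theorem}\label{integers}
For every sufficiently large $k$ there is a set $S\subseteq\Z$ with $|S|=k$,
\[c(S)\le\frac1k\Big(1+\frac{2}{\ln k}\Big),\qquad\text{and}\qquad p(S)\le\frac{Ck\ln\ln k}{\ln k}.\]
\end{theorem}

This is proved in Section~\ref{z}. There we also answer the question in~\cite{AGL} of how far $p(S)$ can exceed the size of the largest tile contained in $S$.

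Many exact problems about lattices are known to be undecidable, beginning with Berger's theorem on Wang tiles~\cite{Be}; see~\cite{Abel} for problems on periodic graphs. Greenfeld and Tao~\cite{GT} proved that tiling by one set is undecidable when the dimension is part of the input, so by Theorem~\ref{tile} the exact value of $p(S)$ is uncomputable in that setting. They also disproved the periodic tiling conjecture in high dimension~\cite{GT2}, and a counterexample in $\Z^3$ is given in the recent preprint~\cite{OAI}. These results do not rule out approximation, and by Bhattacharya's theorem they have no analogue in $\Z^2$. The closest inapproximability result we know is due to Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS}. It concerns the domatic number of arbitrary finite graphs and efficient algorithms.

Our proof borrows several ideas. The undecidable problem comes from the simulation theorem of Durand, Romashchenko, and Shen~\cite{DRS} and Aubrun and Sablik~\cite{AS}. The union bound in Lemma~\ref{test} descends from the proofs by Newman~\cite{New} and by Bollob\'as, Janson, and Riordan~\cite{BJR} that random sets cover inefficiently. Using an expander to enforce consistency is a standard device in hardness of approximation~\cite{PY}, and our expanders are those of Alon and Roichman~\cite{AR}.

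\section{Sets of Large Cardinality in $\Z^2$}\label{large}

The set we construct is a horizontal interval of length about $k$, with a few points removed and a few points added elsewhere. A sparse blocking set can make up for the missing points only by containing one of a list of patterns, each of which encodes a piece of a solution to an undecidable problem. A single blocking set could switch from one solution to another at little cost. However, we arrange that patterns which disagree tend to intersect. The color classes of a coloring are disjoint, so if there are many of them, they must all describe one solution.

All intervals are intervals of integers. We identify $a\in\Z$ with $(a,0)\in\Z^2$, and $\Z^2$ with $\Z^2\times\{0\}\subseteq\Z^3$.

\subsection{An Undecidable Problem}

A \textit{rule} on a finite alphabet $\Sigma$ is a list of the ordered pairs of symbols allowed to be horizontally adjacent, together with a list of those allowed to be vertically adjacent. An array of symbols indexed by a subset of $\Z^2$ is \textit{valid} if all of its adjacent pairs are allowed. We use the following theorem, stated after the usual recoding of local constraints as constraints on adjacent pairs.

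\begin{theorem}[\cite{DRS}, \cite{AS}]\label{sim}
Let $\Xi\subseteq\{0,1\}^{\Z}$ be the set of sequences that avoid a given recursively enumerable set of finite words. There are a finite alphabet $\Sigma$, a rule, and a map $\beta:\Sigma\to\{0,1\}$ such that the two symbols of each allowed horizontal pair have the same value of $\beta$, and
\[\Xi=\big\{(\beta(\omega(0,y)))_{y\in\Z}\ :\ \omega:\Z^2\to\Sigma\text{ is valid}\big\}.\]
\end{theorem}

So each row of a valid array on a rectangle, or on $\Z^2$, has a single value of $\beta$. Call a valid array on $\Z^2$ an \textit{$N$-array} if rows $y$ and $y+N$ have different values of $\beta$ for every $y$.

\begin{lemma}\label{undec}
There are $\Sigma$, a rule, and $\beta$ as above for which it is undecidable, given $N\ge10$, whether an $N$-array exists. We may assume that there is a map $\kappa:\Sigma\to\Z_5$ that increases by $1$ across each allowed horizontal pair and is constant on each allowed vertical pair.
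\end{lemma}

\begin{proof}
Let $\mathcal H$ be a recursively enumerable, undecidable set of primes. Define $\Xi$ by forbidding the words $01^j0$ for $j\in\mathcal H\cup\{1\}$, and the words $01^i0^j1$ and $10^i1^j0$ for distinct positive $i$ and $j$.

Let $N$ be prime. Suppose $\zeta\in\Xi$ satisfies $\zeta(y+N)\ne\zeta(y)$ for all $y$. Then $\zeta$ is periodic and nonconstant, so its runs are finite and have a common length $j\notin\mathcal H\cup\{1\}$. Translation by $N$ takes runs to runs, so $j$ divides $N$. Hence $j=N$ and $N\notin\mathcal H$. Conversely, if $N\notin\mathcal H$, a sequence whose runs all have length $N$ is such a $\zeta$. For the rule given by Theorem~\ref{sim}, an $N$-array therefore exists exactly when $N\notin\mathcal H$. To obtain $\kappa$, replace $\Sigma$ by $\Sigma\times\Z_5$.
\end{proof}

We fix $\Sigma$, the rule, $\beta$, and $\kappa$ once and for all, so $|\Sigma|$ is an absolute constant.

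\subsection{Blocks and Bundles}

Let $k$ be sufficiently large, and set
\[m=\lceil\ln k\rceil,\qquad n=\lceil k-k/m\rceil,\qquad \lambda=m^2,\qquad n'=n+\lceil n/\lambda\rceil,\]
\[L=\lambda n,\qquad D=6L,\qquad M=m^{12},\qquad \ell=2M^3,\qquad q=\lambda\ell=2m^{38}.\]
Every fixed power of $m$ is $n^{o(1)}$. The first lemma is a form of the Alon--Roichman theorem.

\begin{lemma}\label{expander}
There is a set $R\subseteq[0,4L]$ with $0\in R$ and $|R|=M$ that has the following property. If $A,A'\subseteq\Z$ each have at least $n/m^3$ elements, and $|a-a'|\le4L$ for all $a\in A$ and $a'\in A'$, then $|a-a'|\in R$ for some such pair.
\end{lemma}

\begin{proof}
Let $K=8L+1$ and $\varepsilon=1/(10m^5)$. Choose $r_1,\dots,r_{M-1}$ independently and uniformly from $[-4L,4L]$. For each nonzero $\xi\in\Z_K$, Hoeffding's inequality shows that the average of the numbers $e^{2\pi i\xi r_j/K}$ exceeds $\varepsilon$ in modulus with probability at most $4\exp(-(M-1)\varepsilon^2/4)$. This is $o(1/K)$, so we may fix the $r_j$ so that none of these averages exceeds $\varepsilon$ in modulus. Let $R$ be any $M$-element subset of $[0,4L]$ that contains $0$ and all the $|r_j|$.

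Each of $A$ and $A'$ has diameter at most $8L$, so it maps injectively into $\Z_K$. By Fourier inversion, the Cauchy--Schwarz inequality, and Parseval's identity, the number of triples $(a,a',j)$ with $a-a'\equiv r_j\pmod K$ is at least
\[(M-1)\Big(\frac{|A||A'|}{K}-\varepsilon\sqrt{|A||A'|}\Big).\]
This is positive, because $\varepsilon K<n/m^3$. Since $|a-a'|\le4L$, the congruence is an equality.
\end{proof}

Let $Y=\{in+i^2:0\le i<\lambda\}\subseteq[0,L)$. Consecutive elements of $Y$ differ by between $n$ and $n'$. A nonzero difference $(i-j)n+(i^2-j^2)$ determines first $i-j$ and then $i+j$, so two distinct translates of $Y$ share at most one point.

Given functions $g_\sigma:[0,\ell)\to R$ for $\sigma\in\Sigma$, define
\[B_\sigma=\{(g_\sigma(y)+h,\,y):0\le y<\ell,\ h\in Y\}.\]
Then $B_\sigma\subseteq[0,5L)\times[0,\ell)$ and $|B_\sigma|=q$. We call $(a,b)+B_\sigma$ the \textit{block} with \textit{position} $a$ and \textit{type} $(b,\sigma)$.

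\begin{lemma}\label{blocks}
The functions $g_\sigma$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] Two blocks that differ in position or in type share at most $2q/\lambda$ points.
\item[(ii)] If $(b,\sigma)\ne(b',\sigma')$, $|b-b'|\le\ell/2$, and $|a-a'|\in R$, then the blocks $(a,b)+B_\sigma$ and $(a',b')+B_{\sigma'}$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the values $g_\sigma(y)$ independently and uniformly from $R$. Fix $\sigma$, $\sigma'$, and $s$ with $|s|<\ell$ and $(0,\sigma)\ne(s,\sigma')$. Consider the pairs $(g_\sigma(y),g_{\sigma'}(y-s))$ with $y,y-s\in[0,\ell)$. Viewed as edges on the set of random variables, these pairs form disjoint paths. So they can be divided into two classes, within each of which no variable is repeated.

For a given $\delta\in R-R$, each pair has difference $\delta$ with probability at most $1/M$. With $j=\ell/(2\lambda)$, the probability that at least $j$ pairs in one class have difference $\delta$ is at most $\binom{\ell}{j}M^{-j}\le(2e\lambda/M)^j\le2^{-j}$. If $|s|\le\ell/2$, one class contains at least $\ell/4$ pairs, so a given element of $R\times R$ fails to occur with probability at most $\exp(-\ell/(4M^2))=e^{-M/2}$. There are only $m^{O(1)}$ events of these two kinds, so we can avoid them all.

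Now take two blocks as in (i), and let $s=b'-b$. In each common row, both are translates of $Y$. These translates coincide in at most $\ell/\lambda$ rows, and in no row if the types are equal. In every other row they share at most one point. So the blocks share at most $\lambda\cdot\ell/\lambda+\ell=2q/\lambda$ points.

In (ii), let $r=|a-a'|$. Both $(0,r)$ and $(r,0)$ occur among the pairs, so $a+g_\sigma(y)=a'+g_{\sigma'}(y-s)$ for some $y$. The two blocks then coincide in row $b+y$.
\end{proof}

Given a coloring of $\Z^2$, a \textit{bundle} is a family of at least $3n/m^3$ monochromatic blocks that have the same type and pairwise different colors. The blocks of a bundle necessarily have distinct positions.

\begin{lemma}\label{bundle}
Suppose two bundles have types $(b,\sigma)$ and $(b',\sigma')$ with $|b-b'|\le\ell/2$, and every position in the first is within $4L$ of every position in the second. Then $(b,\sigma)=(b',\sigma')$.
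\end{lemma}

\begin{proof}
Choose $\lceil n/m^3\rceil$ blocks from each bundle so that no color is chosen twice. By Lemma~\ref{expander}, some chosen block of the first bundle and some chosen block of the second have positions $a$ and $a'$ with $|a-a'|\in R$. These two blocks have different colors, so they are disjoint. By Lemma~\ref{blocks}(ii), their types are equal.
\end{proof}

\subsection{Construction of the Sets}

Every integer $x\ge L$ is a sum of integers from $[n,n']$. Indeed, $j=\lfloor x/n\rfloor$ is at least $\lambda$, so $jn\le x\le jn'$. For $r,r'\in R$, the number $D+r'$ exceeds the largest element of $r+Y$ by more than $L$. We may therefore fix a set $X(r,r')$ with
\[r+Y\subseteq X(r,r')\subseteq[r,D+r')\]
such that consecutive elements of $X(r,r')\cup\{D+r'\}$ differ by between $n$ and $n'$. It has at most $10\lambda$ elements. Let $V$ be the set of all $(x,y)\in[0,D)\times[0,\ell)$ such that $x$ is congruent modulo $D$ to an element of some $X(r,r')$. Then $|V|\le10\lambda M^2\ell=20m^{62}$.

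We work for the moment in $\Z^3$, where we also call the translates of the sets $B_\sigma$ blocks. The third coordinate will later become a long vertical displacement. Let $Q=[-4,4]^2$. For each valid array $\omega$ on $Q$, and each $\sigma\in\Sigma$ with $\beta(\sigma)\ne\beta(\omega(0,0))$, define
\[P(\omega,\sigma)=\big((0,0,1)+B_\sigma\big)\cup\bigcup_{z\in Q}\big((Dz_1,\ell z_2)+B_{\omega(z)}\big).\]
This is a union of $82$ blocks. Let $\cP$ be the family of all sets $P(\omega,\sigma)-v$ with $v\in V$, and let $\Delta$ be the union of these sets. Then $|\cP|=O(m^{62})$ and $|\Delta|\le m^{101}$. Both $[0,3n)$ and $[0,3n)+\Delta$ are contained in
\[W=[-5D,5D)\times[-5\ell,5\ell)\times\{0,1\},\]
and $|W|=1200nq$. Finally, let
\[\tau=\Big\lfloor\frac{m}{2000\ln m}\Big\rfloor,\]
and call $F\subseteq W$ \textit{sparse} if $|F|\le\tau q$ and $|F\cap[0,3n)|\le\tau$.

\begin{lemma}\label{test}
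There is a set $\hat S$ with $|\hat S|=k$ and $[0,n)+\hat S\subseteq W$ that has the following properties.
\begin{enumerate}
\item[(i)] For each $u\in[0,n')$, either $u\in\hat S$, or $\hat S$ meets $u+P$ for every $P\in\cP$.
\item[(ii)] If a sparse set $F$ meets $a+\hat S$ for every $a\in[0,n)$, then $F$ contains $u+P$ for some $u\in[0,3n)$ and $P\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each element of $[0,2n)$ into a set $H$ with probability $\eta=m^{-103}$, and each element of $\Z^3$ into a set $Z$ with probability $\rho=(200\ln m)/q$, all independently. Call $u$ a \textit{hole} if $u\in H$ and $Z$ meets $u+P$ for every $P\in\cP$. Let $H'$ be the set of holes, and define
\begin{align*}
S^-&=\big([0,n')\setminus H'\big)\cup\big(Z\cap(H+\Delta)\big),\\
S^+&=\big([0,2n)\setminus H'\big)\cup\big(Z\cap(H+\Delta)\big).
\end{align*}
Then $S^-\subseteq S^+$ and $[0,n)+S^+\subseteq W$, and $S^-$ always has property (i). With probability at least $1/2$ we have $|H|\le4\eta n$, and in that case
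\[|S^-|\le n'+4n/m^2\le k\le 2n-|H|\le|S^+|.\]
We will show that $S^+$ has property (ii) with probability $1-o(1)$. Any $k$-element set between $S^-$ and $S^+$ can then serve as $\hat S$.

Fix a sparse set $F$ that contains no $u+P$ with $u\in[0,3n)$ and $P\in\cP$. Let $F_0=F\cap[0,3n)$. Consider the blocks that make up the sets $u+P$ with $u\in F_0$ and $P\in\cP$, and let $\cB$ be the family of those that are not contained in $F$. Every such set $u+P$ contains a member of $\cB$, and $|\cB|\le82\tau|\cP|\le m^{64}$.

Call a member of $\cB$ \textit{heavy} if at least half of its points lie in $F$. There are fewer than $4\tau$ heavy blocks, since otherwise Lemma~\ref{blocks}(i) would give
\[|F|\ge4\tau\cdot\frac q2-\binom{4\tau}{2}\frac{2q}{\lambda}>\tau q.\]
Choose a point outside $F$ from each heavy block, and let $F'$ be the set of chosen points.

For $a\in[0,n)$, let $E_a$ be the event that
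\begin{itemize}
\item every point of $F-a$ that lies in $[0,2n)$ belongs to $H$;
\item $a+Z$ is disjoint from $F$; and
\item $a+Z$ meets every member of $\cB$.
\end{itemize}
If $E_a$ occurs, then every point of $F-a$ in $[0,2n)$ is a hole, and no point of $F-a$ lies in $Z$. Hence $a+S^+$ is disjoint from $F$.

The first condition has probability at least $\eta^\tau$ and is independent of the other two. The probability that $a+Z$ avoids $F$ and contains $F'$ is at least
\[(1-\rho)^{\tau q}\rho^{4\tau}\ge m^{-400\tau}m^{-156\tau}.\]
Given this, $a+Z$ meets all the heavy blocks, and it misses any other given member of $\cB$ with probability at most $(1-\rho)^{q/2}\le m^{-100}$. Therefore
\[\Pr(E_a)\ge\tfrac12\,m^{-659\tau}\ge\tfrac12\,e^{-m/3}\ge n^{-1/2}.\]

Let $J=F\cup(F_0+\Delta)$, so that $|J|\le m^{102}$. The event $E_a$ depends only on the random choices made at the points of $J-a$. We can greedily select at least $n/m^{204}$ values $a\in[0,n)$ for which the sets $J-a$ are pairwise disjoint, and the corresponding events are independent. So $F$ meets all the sets $a+S^+$ with probability at most $\exp(-n^{1/2}/m^{204})$. The number of sparse sets is at most $(|W|+1)^{\tau q}=\exp(O(m^{40}))$, and the union bound completes the proof.
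\end{proof}

For $N\ge10$, define a homomorphism $\pi_N:\Z^3\to\Z^2$ by $\pi_N(x,y,i)=(x,y+i\ell N)$, and let
\[S_N=\pi_N(\hat S).\]
Since $\pi_N$ is injective on $W$, we have $|S_N|=k$. The set $S_N$ lies in two translates of a rectangle of area $600nq\le k^{3/2}$, so it is $2$-clustered.

\subsection{Colorings and Arrays}

\begin{lemma}\label{yes}
If an $N$-array exists, then $p(S_N)\ge n$.
\end{lemma}

\begin{proof}
Let $\omega$ be an $N$-array. Define $T\subseteq\Z^2$ row by row: for $z_2\in\Z$ and $0\le y<\ell$, row $\ell z_2+y$ of $T$ is
\[\bigcup_{z_1\in\Z}\Big(Dz_1+X\big(g_{\omega(z_1,z_2)}(y),\,g_{\omega(z_1+1,z_2)}(y)\big)\Big).\]
Then $T$ contains the block $(Dz_1,\ell z_2)+B_{\omega(z)}$ for every $z\in\Z^2$. In each row, consecutive points of $T$ are between $n$ and $n'$ apart. In particular, the $n$ sets $h+T$ with $h\in[0,n)$ are pairwise disjoint. It suffices to show that $T$ is a blocking set for $S_N$, since we can then give these sets different colors and color the remaining points arbitrarily.

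Let $x\in\Z^2$. There is some $u\in[0,n')$ with $x+u\in T$. If $u\in\hat S$, then $x+S_N$ meets $T$. Otherwise, write $x+u=(Dz_1,\ell z_2)+v$ with $v\in[0,D)\times[0,\ell)$, and note that $v\in V$. Let $\omega'(z')=\omega(z+z')$ for $z'\in Q$, and let $\sigma=\omega(z+(0,N))$. Because $\omega$ is an $N$-array, the set $P=P(\omega',\sigma)-v$ belongs to $\cP$. Moreover,
\[x+\pi_N(u+P)=(Dz_1,\ell z_2)+\pi_N(P(\omega',\sigma))\subseteq T.\]
By Lemma~\ref{test}(i), $\hat S$ meets $u+P$. So $x+S_N$ meets $T$ in this case as well.
\end{proof}

\begin{lemma}\label{no}
If $p(S_N)\ge1204n/\tau$, then an $N$-array exists.
\end{lemma}

\begin{proof}
Let $\chi$ be an $S_N$-polychromatic coloring with at least $1204n/\tau$ colors. We first read off a small valid array near each point of a grid, and then join these arrays together.

\textbf{Step 1 (Local arrays):} Fix $w\in\Z^2$ and let $x_w=(3Dw_1,\ell w_2)$. For each color $i$, let
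\[F_i=\{y\in W:\chi(x_w+\pi_N(y))=i\}.\]
These sets partition $W$, and each of them meets $a+\hat S$ for every $a\in[0,n)$. At most $1200n/\tau$ of them have more than $\tau q$ points, and at most $3n/\tau$ have more than $\tau$ points in $[0,3n)$. So at least $n/\tau$ of them are sparse. By Lemma~\ref{test}(ii), each of the corresponding color classes contains a set
\[x_w+(a,b)+\pi_N(P(\omega,\sigma)),\qquad\text{with } a\in[-6L,L)\text{ and }b\in(-\ell,0].\]

Divide the range of $a$ into seven intervals of length $L$, and the range of $b$ into two halves. There are at most $|\Sigma|^{82}$ possibilities for $(\omega,\sigma)$. Hence we can keep at least $9n/m^3$ colors that have the same $(\omega,\sigma)$, have $b$ in the same half, and have $a$ in the same interval $[a_w,a_w+L)$, where $a_w\in\{-6L,-5L,\dots,0\}$.

We claim that at least a third of these colors have the same value of $b$. Their central blocks $x_w+(a,b)+B_{\omega(0,0)}$ are pairwise disjoint. Since $0\in R$, Lemma~\ref{blocks}(ii) shows that these blocks have distinct positions. If the claim fails, we can divide the blocks into two families, each containing at least a third of them, so that no value of $b$ occurs in both. By Lemmas~\ref{expander} and~\ref{blocks}(ii), a block of one family then meets a block of the other, which is impossible. Let $b_w$ be the value given by the claim.

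Let $Q_w=(3w_1,w_2)+Q$. We have found a valid array $\omega_w$ on $Q_w$, and a symbol $\sigma_w$ with $\beta(\sigma_w)\ne\beta(\omega_w(3w_1,w_2))$, such that
\begin{enumerate}
\item[(a)] for each $z\in Q_w$ there is a bundle of type $(\ell z_2+b_w,\ \omega_w(z))$ with positions in $Dz_1+a_w+[0,L)$;
\item[(b)] there is a bundle of type $(\ell(w_2+N)+b_w,\ \sigma_w)$ with positions in $3Dw_1+a_w+[0,L)$.
\end{enumerate}

\textbf{Step 2 (Neighboring arrays agree):} Let $w$ and $w'$ be horizontally or vertically adjacent. Since $|a_w-a_{w'}|\le D$ and $|b_w-b_{w'}|<\ell$, we can choose $e,f\in\{-1,0,1\}$ with
\[|eD+a_w-a_{w'}|\le3L\qquad\text{and}\qquad|f\ell+b_w-b_{w'}|\le\ell/2.\]
There are points $z\in Q_{w'}$ with $z+(e,f)\in Q_w$. For each of them, Lemma~\ref{bundle} applies to the bundle in (a) for $w'$ and $z$ and the bundle in (a) for $w$ and $z+(e,f)$. It gives $f\ell+b_w=b_{w'}$, so $f=0$ and $b_w=b_{w'}$. It also gives
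\begin{equation}\label{agree}
\omega_{w'}(z)=\omega_w(z+(e,0))\qquad\text{wherever both sides are defined.}
\end{equation}
In particular, $b_w$ does not depend on $w$. We write $e=e(w,w')$.

\textbf{Step 3 (Joining the arrays):} On $Q_w$, the quantity $\kappa(\omega_w(z))-z_1$ is a constant $\theta_w\in\Z_5$. By~\eqref{agree},
\[e(w,w')\equiv\theta_{w'}-\theta_w\pmod5.\]
Thus $e(w',w)=-e(w,w')$. The sum of $e$ around a unit square is divisible by $5$ and has absolute value at most $4$, so it is zero. It follows that there is a function $s:\Z^2\to\Z$ with $e(w,w')=s(w')-s(w)$ for all adjacent $w$ and $w'$.

Let $\gamma(w)=3w_1+s(w)$, and define a valid array on $(\gamma(w),w_2)+Q$ by $\tilde\omega_w(z)=\omega_w(z-(s(w),0))$. By~\eqref{agree}, the arrays $\tilde\omega_w$ and $\tilde\omega_{w'}$ agree on their common domain whenever $w$ and $w'$ are adjacent. Also
\[2\le\gamma(w+(1,0))-\gamma(w)\le4\qquad\text{and}\qquad|\gamma(w+(0,1))-\gamma(w)|\le1.\]
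Given $z\in\Z^2$, the points $w$ with $w_2=z_2$ and $|z_1-\gamma(w)|\le4$ form a nonempty horizontal interval. So they all give the same value of $\tilde\omega_w(z)$, and we call this value $\omega(z)$.

To see that $\omega$ is valid, let $z\in\Z^2$ and choose $w$ with $w_2=z_2$ and $0\le z_1-\gamma(w)\le3$. Then $\omega$ agrees with $\tilde\omega_w$ at $z$ and at $z+(1,0)$. At $z+(0,1)$ it agrees with $\tilde\omega_{w+(0,1)}$, and hence again with $\tilde\omega_w$. So both pairs are allowed.

\textbf{Step 4 (Distant rows):} Let $y\in\Z$, $w=(0,y)$, and $w'=(0,y+N)$. Choose $e\in\{-1,0,1\}$ with $|eD+a_{w'}-a_w|\le3L$. Since $b_w=b_{w'}$, Lemma~\ref{bundle} applies to the bundle in (b) for $w$ and the bundle in (a) for $w'$ and $z=(e,y+N)$. It gives $\sigma_w=\omega_{w'}(e,y+N)$. Hence row $y+N$ of $\omega$ has value $\beta(\sigma_w)$, while row $y$ has value $\beta(\omega_w(0,y))$. These values differ, so $\omega$ is an $N$-array.
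\end{proof}

\begin{proofof}{Theorem~\ref{main}}
Choose $C$ so that $1204n/\tau\le Ck\ln\ln k/\ln k$ for all large $k$, and note that $n\ge k-k/\ln k$. For fixed $k$, the set $\hat S$ is a fixed finite set, so $S_N$ can be computed from $N$. By Lemmas~\ref{yes} and~\ref{no}, we have $p(S_N)\ge k-k/\ln k$ if an $N$-array exists, and $p(S_N)\le Ck\ln\ln k/\ln k$ if not. An algorithm as in the theorem would therefore contradict Lemma~\ref{undec}.
\end{proofof}

Our proof needs $k$ to be very large, while polychromatic numbers in $\Z^2$ are computable for $k\le4$.

\begin{question}
What is the least $k$ for which the polychromatic numbers of $k$-element subsets of $\Z^2$ are not computable?
\end{question}

\section{Periodic Colorings}\label{periodic}

To prove Theorem~\ref{alg}, we color a wide horizontal band optimally, which is a one-dimensional problem, and cover the plane with overlapping copies of it. Where two copies overlap, the even-numbered one keeps a small fraction of its color classes intact. This does only slight damage to the classes of the odd-numbered one, and we repair the damage by merging them in groups of size $O(\ln k/\ln\ln k)$.

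\medskip
\begin{proofof}{Theorem~\ref{alg}}
We may assume that $k$ is large in terms of $r$, since otherwise one color suffices when $c_r$ is small. Let $S\subseteq\bigcup_{i=1}^r\big(v_i+[0,n_1)\times[0,n_2)\big)$, where $n_1n_2\le k^{3/2}$. For $z\in\Z^2$, define the \textit{cell}
\[\Gamma_z=(n_1z_1,n_2z_2)+\bigcup_{i=1}^r\big(v_i+[0,2n_1)\times[0,2n_2)\big).\]
Say that $x+S$ \textit{belongs to} $z$ if $x\in(n_1z_1,n_2z_2)+[0,n_1)\times[0,n_2)$. In that case $x+S\subseteq\Gamma_z$, and every translate belongs to some $z$. Each cell has at most $4rk^{3/2}$ points and meets at most $d=16r^2$ cells, including itself.

Choose $J$ so that $\Gamma_z$ and $\Gamma_{z'}$ are disjoint whenever $|z_2-z_2'|\ge J$. \textit{Band $j$} is the union of the cells with $\lfloor z_2/J\rfloor=j$. The bands are translates of one another, and bands whose indices differ by at least $2$ are disjoint.

Let $p^*$ be the largest number of colors in a coloring of band $0$ such that every translate belonging to one of its cells receives all colors. Clearly $p(S)\le p^*\le k$. Cut the band into congruent vertical slabs wider than $S$. The colorings in question, with a given number of colors, then correspond to the bi-infinite walks in a finite directed graph. So $p^*$ can be computed, and it is attained by a horizontally periodic coloring. We copy this coloring to each band separately.

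We now construct a periodic coloring of $\Z^2$ with at least $c_rp^*\ln\ln k/\ln k$ colors. Every choice made in this proof can be found by a finite search.

\textbf{Case 1:} Suppose $p^*\le k/\sqrt{\ln k}$. Theorem~\ref{lower} gives a periodic coloring with at least $k/(2\ln k)\ge p^*\ln\ln k/\ln k$ colors.

\textbf{Case 2:} Suppose $p^*>k/\sqrt{\ln k}$. Let
\[h=\Big\lfloor\frac{p^*}{2d}\Big\rfloor,\qquad g=\Big\lceil\frac{20\ln k}{\ln\ln k}\Big\rceil,\qquad s=\Big\lfloor\frac hg\Big\rfloor.\]
It suffices to find a periodic $S$-polychromatic coloring with $s$ colors.

Form $d$ disjoint palettes of $2h$ colors each. Assign palettes to the cells periodically so that intersecting cells get different palettes; this can be done greedily on a large torus. For each $z$, take the color classes of its band that lie in its palette, intersect them with $\Gamma_z$, and keep the $h$ smallest, breaking ties by color. Call these sets the \textit{pieces} of $z$. They have the following properties.
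\begin{itemize}
\item Each piece of $z$ meets every translate that belongs to $z$.
\item Each piece has at most $4rk^{3/2}/h\le k^{2/3}$ points.
\item The pieces of all the cells in even bands are pairwise disjoint, and the same holds for odd bands.
\end{itemize}
Everything so far is periodic, and we make the remaining choices periodically too.

Let $z$ be in an even band. Select each of its pieces independently with probability $2/g$. With probability $1-o(1)$, at least $s$ pieces are selected. For a translate $E$ of $S$, the number of points of $E$ in selected pieces is a sum of independent variables, each at most $k^{2/3}$, with mean at most $2k/g$. By Chernoff's bound, it exceeds $4k/g$ with probability at most $\exp(-2k^{1/3}/(3g))$. At most $k^3$ translates meet $\Gamma_z$. So we can choose $s$ pieces of $z$ that together contain at most $4k/g$ points of each translate of $S$. Give these pieces the colors $1,\dots,s$. Every translate belonging to $z$ now receives all $s$ colors. Let $U$ be the set of points colored in this way, over all cells in even bands.

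Now let $z$ be in an odd band, and let $E$ belong to $z$. Since $E$ meets at most $d$ cells, $|E\cap U|\le4dk/g$. Call a piece of $z$ \textit{spoiled for $E$} if it meets $E\cap U$. The fraction of the pieces of $z$ that are spoiled for $E$ is at most
\[\frac{4dk}{gh}\le(\ln k)^{-1/3}.\]
Choose $s$ disjoint groups of $g$ pieces of $z$ uniformly at random. A given group consists entirely of pieces spoiled for $E$ with probability at most $(\ln k)^{-g/3}\le k^{-6}$. There are at most $k$ groups, and at most $k^{3/2}$ translates belong to $z$. So we can choose the groups so that, for each of these translates, every group contains a piece that is not spoiled. Give color $i$ to all points outside $U$ in the pieces of the $i$th group. Then every translate belonging to $z$ receives all $s$ colors.

Finally, give color $1$ to all points that are still uncolored.
\end{proofof}

\begin{proofof}{Corollary~\ref{aper}}
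Use the notation of Section~\ref{large}. Given $N\ge10$, run two searches in parallel. The first looks for a periodic $S_N$-polychromatic coloring with at least $1204n/\tau$ colors. The second looks for a finite square that cannot be $n$-colored so that every translate of $S_N$ inside it receives all colors. If the first search succeeds, an $N$-array exists by Lemma~\ref{no}. If the second succeeds, none exists by Lemma~\ref{yes}.

By Lemma~\ref{undec}, there is an $N$ for which neither search succeeds. For this $N$, compactness gives $p(S_N)\ge n$, while every periodic $S_N$-polychromatic coloring has fewer than $1204n/\tau$ colors.
\end{proofof}

The proof of Theorem~\ref{alg} uses the clustering hypothesis both to keep the pieces small and to limit the number of translates in the union bounds. We do not know whether it can be removed.

\begin{question}
Does the conclusion of Theorem~\ref{alg} hold, with an absolute constant, for all finite $S\subseteq\Z^2$? What is the best computable approximation factor in $\Z^d$ for $d\ge3$?
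\end{question}

\section{Coverings and Tilings of $\Z$}\label{z}

The least density of a blocking set can be estimated by examining one large square, whereas Theorem~\ref{main} shows that the polychromatic number cannot. So the two quantities must sometimes be far apart, and we can transfer this to $\Z$ by a projection.

\medskip
\begin{proofof}{Theorem~\ref{integers}}
Again use the notation of Section~\ref{large}. Given $N\ge10$, compute an integer $d$ such that a translate of $S_N$ lies in $[0,d)^2$, and let $K=dk^2$. Call $N$ \textit{thin} if there is a set $T_0\subseteq[0,K)^2$ with $|T_0|\le K^2/n$ that meets every translate of $S_N$ contained in $[0,K)^2$. This property is decidable. If an $N$-array exists, then $N$ is thin, because we can take the smallest color class in the square of the coloring given by Lemma~\ref{yes}. By Lemma~\ref{undec}, there must be a thin $N$ for which no $N$-array exists.

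Fix such an $N$, and let $S_0$ be a translate of $S_N$ in $[0,d)^2$. The homomorphism $\phi(x,y)=x+Ky$ maps $[0,K)^2$ bijectively onto $[0,K^2)$. Let $S=\phi(S_0)$. Then $|S|=k$, and by~\eqref{hom} and Lemma~\ref{no},
\[p(S)\le p(S_N)\le\frac{Ck\ln\ln k}{\ln k}.\]
For all but at most $2dK$ points $z\in[0,K)^2$, the set $z+S_0$ lies in the square, and so $\phi(z)+S$ meets $\phi(T_0)$. For each of the other points $z$, add one element of $\phi(z)+S$ to $\phi(T_0)$. Extending the result with period $K^2$ gives a blocking set for $S$. Hence
\[c(S)\le\frac1n+\frac2{k^2}\le\frac1k\Big(1+\frac2{\ln k}\Big).\]
\end{proofof}

Let $t(S)$ be the size of the largest subset of $S$ that tiles $\Z$. Theorem~\ref{tile} gives $p(S)\ge t(S)$, and it is asked in~\cite{AGL} how large the difference can be for sets of a given cardinality.

\begin{proposition}
For $k\ge3$, the maximum of $p(S)-t(S)$ over all $k$-element sets $S\subseteq\Z$ is $k-3$.
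\end{proposition}

\begin{proof}
Every two-element set tiles $\Z$, and $p(S)=k$ implies $t(S)=k$. So the difference is at most $k-3$. For equality, let $b=2k^2\cdot k!$ and $S=\{b,b^2,\dots,b^k\}$.

Since $b\ge2k^2$, a sequence of nested intervals gives a real number $\theta$ such that, for each $i\le k$, the number $\theta b^i$ lies between $i/k$ and $i/k+1/k^2$ modulo $1$. The points of $\theta S$ cut the circle $\mathbb R/\Z$ into arcs of length at most $1/k+1/k^2<1/(k-1)$. Divide the circle into $k-1$ equal half-open arcs, and color $x\in\Z$ by the arc containing $\theta x$. This coloring is $S$-polychromatic, so $p(S)\ge k-1$.

Suppose that $A\subseteq S$ tiles $\Z$ and $|A|\ge3$. Coven and Meyerowitz~\cite{CM} proved that $|A|$ is then the product of the numbers $\Phi_j(1)$, taken over the prime powers $j$ for which the cyclotomic polynomial $\Phi_j$ divides $\sum_{a\in A}x^a$. So there is such a prime power $j=\pi^e$ with $\pi\le k$. The divisibility means that, within each residue class modulo $\pi^{e-1}$, the elements of $A$ are equally distributed among the $\pi$ classes modulo $\pi^e$.

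Let $a$ be the least element of $A$, and let $\pi^f$ be the highest power of $\pi$ dividing $a$. Since $\pi$ divides $b$, all other elements of $A$ are divisible by $\pi^{f+1}$. One of them must be congruent to $a$ modulo $\pi^{e-1}$ but not modulo $\pi^e$, so $f=e-1$. Then all of $A$ lies in one class modulo $\pi^{e-1}$, and it occupies one class modulo $\pi^e$ with a single element and another with $|A|-1\ge2$ elements. This is a contradiction, so $t(S)=2$.
\end{proof}

By Theorems~\ref{lower} and~\ref{integers}, the supremum of $1/(c(S)p(S))$ over $k$-element sets of integers is at least of order $\ln k/\ln\ln k$ and at most $(1+o(1))\ln k$.

\begin{question}
What is the order of growth of this supremum?
\end{question}

\end{document}
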